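\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{{\bf i}}
\def\ee{{\bf e}}
\def\ep{\epsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\SP{{\mathbb S}}
\def\mc{{\mathcal H}}
\def\OO{{\mathcal O}}

\numberwithin{equation}{section}

\begin{document}

\title[Embedded eigenvalues]
{Existence and absence of embedded eigenvalues for operators with crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture that $H=(D_x-By)^2+D_y^2+\ep x+V(x,y)$, $B>0$, $\ep>0$, has no eigenvalues when $V$ decays at infinity, and we give a sharp condition on the support of $V$ under which it is true. Let $\ell=\pi\ep/B^2$. An open set without holes carries a real potential $V\in C_0^\infty$ for which $H$ has an eigenvalue if and only if it contains two points $(x,y)$ and $(x,y+m\ell)$, where $m$ is a positive integer. We also prove the theorem of Dimassi and Petkov on the finiteness of the point spectrum under a weaker decay condition and with no regularity of $V$.
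\end{abstract}

\maketitle

\section{Introduction}

Let $B>0$, $\ep>0$ and let $V\in L^\infty(\R^2;\R)$. We study in $L^2(\R^2)$ the self-adjoint operators
$$H_0=(D_x-By)^2+D_y^2+\ep x,\quad H=H_0+V(x,y),\quad D_x=-\ii\partial_x,\ D_y=-\ii\partial_y,$$
which describe a charged particle in crossed constant fields, without and with an impurity. For decaying $V$ the essential spectrum of $H$ is the whole real line, so every eigenvalue is embedded. A conjecture coming from physics, stated in \cite{DP1}, \cite{DP2}, \cite{DKP}, says that there are none.

Dimassi and Petkov (\cite{DP2}, Theorem 2 and Corollary 1) proved that $H$ has at most finitely many eigenvalues. They assume that
\begin{equation}\label{eq:1.1}
|V(x,y)|\le C\la x\ra^{-2-\delta}\la y\ra^{-1-\delta},\quad\delta>0,
\end{equation}
where $\la x\ra=(1+x^2)^{1/2}$, and they use conditions on $\partial_xV$ and $\partial_x^2V$. The conjecture holds if $\ep+\partial_xV\ge c>0$ (see \cite{DP1}, and \cite{AK} for strong electric fields). Dimassi, Kawamoto and Petkov \cite{DKP} proved it for potentials which decay in $x$ together with $\partial_xV$ and are supported in a strip $|y|\le\eta_0$, with $\eta_0$ small in terms of the size of $V$ and $\partial_xV$. They left the general case open. For the instability of the states bound by a single point impurity see \cite{GM}, \cite{HL}, and for the resonances of $H$ see \cite{FK}, \cite{KY}.

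Our purpose is to show that the answer is governed by the length
$$\ell=\frac{\pi\ep}{B^2}.$$
A free classical particle turns with period $\pi/B$ and drifts parallel to $\ee=(0,1)$ with speed $\ep/B$, so $\ell$ is its displacement during one turn. Our first result says that the conjecture is false for all values of the fields.

\begin{thm}
Let $B>0$, $\ep>0$, $z_0\in\R^2$, $\eta>0$, and let $m\ge1$ be an integer. There exists $V\in C_0^\infty(\R^2;\R)$, supported in the two discs of radius $\eta$ centered at $z_0$ and $z_0+m\ell\ee$, such that $H$ has an eigenvalue with an eigenfunction in ${\mathcal S}(\R^2)$.
\end{thm}

Replacing $V(x,y)$ by $V(x-x_0,y)$ adds $\ep x_0$ to the eigenvalues. Hence every real number is an eigenvalue for some $V\in C_0^\infty(\R^2;\R)$. The geometry in Theorem 1 cannot be avoided, however large or rough the potential is.

\begin{thm}
Let $K\subset\R^2$ be a compact set with connected complement such that
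\begin{equation}\label{eq:1.2}
K\cap(K+m\ell\ee)=\emptyset,\quad m=1,2,\dots
\end{equation}
Then $H$ has no eigenvalues for any $V\in L^\infty(\R^2;\R)$ supported in $K$.
\end{thm}

\begin{cor}
Let $\Omega\subset\R^2$ be an open set whose complement in the Riemann sphere is connected. The operator $H$ has no eigenvalues for every $V\in C_0^\infty(\Omega;\R)$ if and only if $\Omega\cap(\Omega+m\ell\ee)=\emptyset$ for all integers $m\ge1$. In particular, the conjecture holds for all $V\in C_0^\infty(\{|y|<\eta_0\};\R)$ if and only if $2\eta_0\le\pi\ep/B^2$.
\end{cor}

Thus, for compactly supported potentials, the small width in \cite{DKP} is replaced by the optimal one, which does not depend on $V$. Theorem 1 also shows that ``finitely many'' in \cite{DP2} cannot be replaced by ``none''. The hypotheses of that result, on the other hand, can be relaxed.

\begin{thm}
Let $V\in L^\infty(\R^2;\R)$ satisfy
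\begin{equation}\label{eq:1.3}
|V(x,y)|\le C\la x\ra^{-1/2-\delta}\la y\ra^{-1-\delta},\quad\delta>0.
\end{equation}
Then $H$ has finitely many eigenvalues, counted with multiplicity.
\end{thm}

The arguments of \cite{DP1}, \cite{DP2} rest on the commutator $[\partial_x,H]=\ep+\partial_xV$. We use instead the fact that $e^{-\ii\pi H_0/B}$ is, up to a constant factor, a translation by $\ell\ee$. Because of it, the waves emitted by two point sources at distance $m\ell$ can cancel in all Landau levels at once. In Section 2 we choose the energy so that no current passes from one source to the other, and then we replace each source exactly by a smooth real potential. In Section 3 we deduce Theorem 2 from a Rellich type theorem, which excludes such a cancellation under (\ref{eq:1.2}). Theorem 3 is proved in Section 4.

Several of the ideas have a history. Cancellation of radiation between two scatterers is the Fabry--P\'erot mechanism for bound states in the continuum (see \cite{HZ}). Reading off the potential from a prescribed eigenfunction goes back to von Neumann and Wigner \cite{NW}. The propagator of $H_0$ is known explicitly (see \cite{AK}). Proposition 1 is a gluing result for an underdetermined equation, in the spirit of \cite{Co}. The passage from integer to real indices in Section 3 is modeled on Carlson's theorem, and the division arguments in Lemmas 4 and 5 follow Agmon \cite{A}.

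\section{Existence of embedded eigenvalues}

A dilation transforms $H$ into $B$ times an operator of the same form with parameters $(1,\ep B^{-3/2})$, and it respects the definition of $\ell$. We also conjugate by $e^{\ii xy}$. Thus in the rest of the paper $B=1$, $\ell=\pi\ep$, $z=(x,y)$ and
\begin{equation}\label{eq:2.1}
H_0=D_x^2+(D_y+x)^2+\ep x=Q-\ep D_y-\frac{\ep^2}{4},\quad Q=D_x^2+\Bigl(D_y+x+\frac\ep2\Bigr)^2.
\end{equation}
Set $d=m\ell$. A translation of $V$ changes $H$ only by a unitary equivalence and an additive constant, so it suffices to prove Theorem 1 for the centers $0$ and $-d\ee$.

For $\Re s>0$ Mehler's kernel
$$M(s,x,y)=\frac{1}{4\pi\sinh s}\exp\Bigl(-\frac{\coth s}{4}(x^2+y^2)-\frac{\ii}{2}(x+\ep)y\Bigr)$$
satisfies $\partial_sM=-QM$. Given $\lambda\in\R$, put
$$F(s,x,y)=e^{(\lambda+\ep^2/4)s}M(s,x,y-\ii\ep s),\quad \omega=(-1)^me^{\ii\pi m(\lambda+\ep^2/4)}.$$
By (\ref{eq:2.1}) we have $\partial_sF=-(H_0-\lambda)F$. The formula for $M$ gives
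\begin{equation}\label{eq:2.2}
F(s+\ii\pi m,x,y)=\omega F(s,x,y+d),\quad \overline{F(s,x,-y)}=F(\bar s,x,y),
\end{equation}
and, with $\mu(s)=s\coth s-1$,
\begin{equation}\label{eq:2.3}
F(s,z)=e^{-\ii xy/2}\,\frac{e^{\lambda s-|z|^2(\coth s)/4}}{4\pi\sinh s}\,b(s,z),\quad
b=\exp\Bigl(-\frac{\ep sx}{2}+\mu(s)\Bigl(\frac{\ep^2s}{4}+\frac{\ii\ep y}{2}\Bigr)\Bigr).
\end{equation}
Notice that $\mu(s)=\OO(s^2)$ as $s\to0$. Fix $s_0>0$ so that $\ep d\mu(s)/2\le\pi/3$ for $0<s\le s_0$. For such $s$, for $|z|\le d$ and for $|\alpha|\ge1$ we have
\begin{equation}\label{eq:2.4}
\begin{gathered}
\Re b\ge c>0,\quad b=1+\OO(s),\quad\partial_z^\alpha b=\OO(s),\\
\Im b=\OO(s^2|y|),\quad\partial_z^\alpha\Im b=\OO(s^2).
\end{gathered}
\end{equation}

Let $\Gamma$ be the polygonal path with successive vertices $0$, $s_0$, $s_0+\ii\pi m$, $\ii\pi m$, and define $u(z)=\int_\Gamma F(s,z)ds$. According to (\ref{eq:2.2}),
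\begin{equation}\label{eq:2.5}
u(z)=g(z)-\omega g(z+d\ee)+g_1(z),\quad g=\int_0^{s_0}F\,ds,\quad g_1=\int_{s_0}^{s_0+\ii\pi m}F\,ds.
\end{equation}
Introduce the antilinear map $(Jf)(x,y)=\overline{f(x,-d-y)}$, which commutes with $H_0$.

\begin{lem}
In $\R^2\setminus\{0,-d\ee\}$ the function $u$ is smooth and satisfies $(H_0-\lambda)u=0$ and $u=-\omega Ju$. It decreases rapidly at infinity, together with all its derivatives.
\end{lem}

\begin{proof}
We have $\coth s\ge1/s$ on $]0,s_0]$, and $\Re\coth s\ge\tanh s_0$ on the vertical side of $\Gamma$. So (\ref{eq:2.3}) and (\ref{eq:2.5}) give the smoothness and the decay. For $z\ne0,-d\ee$ the function $F$ tends to $0$ at both ends of $\Gamma$, hence $(H_0-\lambda)u=-\int_\Gamma\partial_sF\,ds=0$. Finally, by (\ref{eq:2.2}),
$$Ju=\int_{\bar\Gamma}F(s,x,y+d)ds=\bar\omega\int_{\bar\Gamma+\ii\pi m}F(s,x,y)ds=-\bar\omega u,$$
because $\bar\Gamma+\ii\pi m$ is $\Gamma$ with the opposite orientation.
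\end{proof}

Near the origin we work in the symmetric gauge. Set $z^\perp=(-y,x)$ and
$$P=e^{\ii xy/2}(H_0-\lambda)e^{-\ii xy/2}=\Bigl(-\ii\nabla+\frac{z^\perp}{2}\Bigr)^2+\ep x-\lambda.$$
Every smooth function $w$ satisfies
\begin{equation}\label{eq:2.6}
\Im(\bar wPw)=-\dv{\bf j}(w),\quad{\bf j}(w)=\Im(\bar w\nabla w)+\frac12|w|^2z^\perp.
\end{equation}
From now on $w=e^{\ii xy/2}u$. We write $w=w_0+w_1$ with $w_0=e^{\ii xy/2}g$, so that $w_1$ is smooth for $|z|<d$. In polar coordinates $(\rho,\theta)$ the flux of ${\bf j}(w)$ through the circle $|z|=\rho$ is
$$\phi(\lambda)=\int_0^{2\pi}\bigl(\Re w\,\partial_\rho\Im w-\Im w\,\partial_\rho\Re w\bigr)\rho\,d\theta.$$
By (\ref{eq:2.6}) it does not depend on $\rho\in\,]0,d[$.

\begin{lem}
The function $\phi$ has a sequence of zeros tending to $-\infty$.
\end{lem}

\begin{proof}
First fix $\lambda$ and let $\rho\to0$. From (\ref{eq:2.3}) and (\ref{eq:2.4}) we get, uniformly in $\theta$,
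$$\Re w_0=\OO(|\log\rho|),\quad\Im w_0=\OO(\rho),\quad\nabla\Im w_0=\OO(1),$$
$$\rho\,\partial_\rho\Re w_0=-\int_0^{s_0}\frac{\rho^2}{8\pi s^2}e^{-\rho^2/(4s)}ds+o(1)=-\frac1{2\pi}+o(1).$$
Therefore
$$\phi(\lambda)=\Im w_1(0)=-\Im\bigl(\omega g(d\ee)\bigr)+\Im g_1(0),$$
and this is a continuous function of $\lambda$.

Now let $\lambda=-\kappa^2$, $\kappa\to+\infty$. Then $g_1(0)=\OO(e^{-s_0\kappa^2})$. The integrand defining $g(d\ee)$ has positive real part, by (\ref{eq:2.4}). Keeping only $1/\kappa\le s\le2/\kappa$, we obtain $\Re g(d\ee)\ge e^{-C\kappa}$. Thus for large $\kappa$ we have $\phi(\lambda)<0$ when $\omega=\ii$, and $\phi(\lambda)>0$ when $\omega=-\ii$. Each of these values of $\omega$ is taken on an arithmetic progression of $\lambda$, and the lemma follows.
\end{proof}

Next we examine $w$ at distance $r=1/|\lambda|$ from the origin. Let ${\mathcal A}=\{Z\in\R^2:\ 1/2\le|Z|\le2\}$.

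\begin{lem}
Let $\lambda=-1/r$ with $r>0$ small. There exist a number $N>0$ and real functions $\sigma_0>0$, $\Phi_0$ in $C^\infty({\mathcal A})$, all depending on $r$, such that
\begin{equation}\label{eq:2.7}
w(rZ)=N\sigma_0(Z)^{1/2}e^{\ii r^2\Phi_0(Z)/2},\quad Z\in{\mathcal A},
\end{equation}
and $(\sigma_0,\Phi_0)\to(1,0)$ in $C^3({\mathcal A})$ as $r\to0$.
\end{lem}

\begin{proof}
For $|z|\le d/2$ and $0<s\le s_0$ we have
$$\frac sr+\frac{\coth s}{4}|z+d\ee|^2\ge\frac{c}{\sqrt r}+\frac cs.$$
Hence $g(z+d\ee)$ is $\OO(e^{-c/\sqrt r})$ there, with all its derivatives. The same is true of $g_1$, and so of $w_1$.

To treat $w_0(rZ)$, put $q=r^2(\coth s)/4$, which is comparable to $r^2/s$. For $|\alpha|\ge1$ we have $|\partial_Z^\alpha e^{-q|Z|^2}|\le C_\alpha qe^{-q/8}$ on ${\mathcal A}$. Combining this with (\ref{eq:2.4}), we get
$$|\partial_Z^\alpha[w_0(rZ)]|\le C_\alpha\int_0^{s_0}\Bigl(\frac{r^2}{s}e^{-cr^2/s}+rs\Bigr)\frac{ds}{s}=\OO(1),\quad|\alpha|\ge1,$$
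$$|\partial_Z^\alpha[\Im w_0(rZ)]|\le C_\alpha\int_0^{s_0}e^{-s/r}\,rs^2\,\frac{ds}{s}=\OO(r^3),\quad|\alpha|\ge0,$$
$$\Re w_0(rZ)\ge c\int_{r^2}^{r}\frac{ds}{s}=c\log\frac1r.$$
Take $N=\Re w(r,0)$, which tends to $+\infty$, and set $W(Z)=w(rZ)/N$. In $C^3({\mathcal A})$ we have $W=1+\OO(1/N)$ and $\Im W=\OO(r^3)$. Then $\sigma_0=|W|^2$ tends to $1$, and $\Phi_0=2r^{-2}\arctan(\Im W/\Re W)$ is $\OO(r)$.
\end{proof}

For a function of the form (\ref{eq:2.7}) the current is
\begin{equation}\label{eq:2.8}
{\bf j}(w)(rZ)=\frac{N^2r}{2}\,\sigma_0(\nabla\Phi_0+Z^\perp).
\end{equation}
By (\ref{eq:2.6}), the quotient $Pw/w$ is real exactly when this field is divergence free. The next result allows us to remove the singularity and keep this property.

\begin{prop}
There exists $\delta_0>0$ with the following property. Let $\sigma_0,\Phi_0\in C^\infty({\mathcal A};\R)$ satisfy $\|\sigma_0-1\|_{C^3}+\|\Phi_0\|_{C^3}<\delta_0$ and
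\begin{equation}\label{eq:2.9}
\dv\bigl(\sigma_0(\nabla\Phi_0+Z^\perp)\bigr)=0,\quad\int_{|Z|=1}\sigma_0\,\partial_\rho\Phi_0\,d\theta=0.
\end{equation}
Then there exist real smooth functions $\sigma>0$ and $\Phi$ on $\{|Z|<2\}$, equal to $\sigma_0$ and $\Phi_0$ for $|Z|\ge1$, such that $\dv(\sigma(\nabla\Phi+Z^\perp))=0$.
\end{prop}

\begin{proof}
Let $D$ be the unit disc. We denote by $\mc^s$ the real Sobolev spaces, with rotation invariant norms, and by $\mc^s_\diamond$ the subspaces of functions with mean zero. Fix $\chi\in C_0^\infty(]0,1/2[)$, $\chi\ge0$, $\chi\not\equiv0$. For $\beta=\sum_{n\ne0}\beta_ne^{\ii n\theta}$ define
$$E\beta=\sum_{n\ne0}\beta_n\,\chi\bigl(|n|(1-\rho)\bigr)e^{\ii n\theta}.$$
The terms belong to $C_0^\infty(\{1/2<\rho<1\})$ and are orthogonal in $\theta$. The $n$-th term lives in a ring of width less than $1/|n|$, and each derivative costs a factor $\OO(|n|)$. Hence
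$$\|E\beta\|_{\mc^j(\R^2)}\le C_j\|\beta\|_{\mc^{j-1/2}(\SP^1)},\quad j=1,2,\dots$$
In particular, $E:\mc^{3/2}_\diamond(\SP^1)\to\mc^2_0(D)$ is bounded. If $\beta$ is smooth, then $E\beta$ is a smooth function on $\R^2$ supported in $\bar D$.

\smallskip
{\it The linearized problem.} Set ${\mathcal X}=\mc^{3/2}_\diamond(\SP^1)\times(\mc^3(D)\cap\mc^2_0(D))$. We claim that
$${\mathcal L}:{\mathcal X}\to\mc^1_\diamond(D),\quad{\mathcal L}(\beta,\varphi)=\Delta\varphi+\partial_\theta E\beta,$$
is an isomorphism. Given $f\in\mc^1_\diamond(D)$ and $\beta\in\mc^{3/2}_\diamond(\SP^1)$, let $\varphi\in\mc^3(D)$ be the solution of $\Delta\varphi=f-\partial_\theta E\beta$, $\varphi|_{\partial D}=0$. We must show that $\partial_\rho\varphi|_{\partial D}=0$ for exactly one $\beta$.

Let $\gamma\in\mc^{3/2}_\diamond(\SP^1)$ be this normal derivative for $\beta=0$. Apply Green's formula with the harmonic functions $\rho^{|n|}e^{-\ii n\theta}$. It shows that $\partial_\rho\varphi|_{\partial D}$ has mean zero and that its other Fourier coefficients are
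$$\gamma_n-\ii\,({\rm sgn}\,n)\,c_n\beta_n,\quad c_n=\int_0^{1/2}\chi(\tau)\Bigl(1-\frac{\tau}{|n|}\Bigr)^{|n|+1}d\tau.$$
The numbers $c_n=c_{-n}$ are positive and tend to $\int\chi(\tau)e^{-\tau}d\tau>0$. So these coefficients vanish for a unique real $\beta\in\mc^{3/2}_\diamond(\SP^1)$, which proves the claim.

\smallskip
{\it The nonlinear problem.} Let $\Pi$ be the operator which subtracts the mean over $D$. Since $\mc^2(D)$ is an algebra,
$${\mathcal F}(\sigma_1,\Phi_1;\beta,\varphi)=\Pi\dv\bigl((\sigma_1+E\beta)(\nabla\Phi_1+\nabla\varphi+Z^\perp)\bigr)$$
is a continuous polynomial map from $\mc^2(D)\times\mc^3(D)\times{\mathcal X}$ to $\mc^1_\diamond(D)$. It vanishes at $(1,0;0,0)$. Its differential in $(\beta,\varphi)$ at this point is ${\mathcal L}$, because $\dv Z^\perp=0$ and $Z^\perp\cdot\nabla=\partial_\theta$. By the implicit function theorem, for $(\sigma_1,\Phi_1)$ in a small ball centered at $(1,0)$ the equation ${\mathcal F}=0$ has a unique solution $(\beta,\varphi)=S(\sigma_1,\Phi_1)$ in a small ball centered at $0$, and the map $S$ is $C^\infty$. As ${\mathcal F}$ commutes with rotations, so does $S$.

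Choose a smooth function $\chi_1$ equal to $0$ near $\{|Z|\le1/2\}$ and to $1$ for $|Z|\ge3/4$. For $\delta_0$ small we may apply $S$ to
$$\sigma_1=1+\chi_1(\sigma_0-1),\quad\Phi_1=\chi_1\Phi_0.$$
Extend $\varphi$ by zero and put $\sigma=\sigma_1+E\beta$, $\Phi=\Phi_1+\varphi$. These functions are in $\mc^2(\{|Z|<2\})$, and $\sigma>0$ if $\delta_0$ is small. The divergence of $\sigma(\nabla\Phi+Z^\perp)$ is constant in $D$. Since $E\beta$ and $\nabla\varphi$ vanish on $\partial D$, its integral over $D$ equals the flux in (\ref{eq:2.9}), so the constant is zero. Thus the required equation holds almost everywhere in $\{|Z|<2\}$.

\smallskip
{\it Regularity.} Let $R_\alpha$ denote the rotation by the angle $\alpha$. Since $\sigma_1,\Phi_1\in C^\infty(\bar D)$, the curve $\alpha\mapsto R_\alpha(\sigma_1,\Phi_1)$ is $C^\infty$ in $\mc^2(D)\times\mc^3(D)$. Its image under $S$ is $\alpha\mapsto R_\alpha(\beta,\varphi)$, which is therefore $C^\infty$ in ${\mathcal X}$. Hence $\beta\in C^\infty(\SP^1)$, and $\sigma$ is smooth in $\{|Z|<2\}$. Now $\Phi$ solves there a linear elliptic equation with smooth coefficients and smooth right hand side, so it is smooth too.
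\end{proof}

\noindent{\bf Proof of Theorem 1.} By Lemma 2 we can choose a zero $\lambda=-1/r$ of $\phi$ with $0<r<\min(\eta,d/4)$ as small as we wish. The functions $\sigma_0,\Phi_0$ of Lemma 3 satisfy (\ref{eq:2.9}), in view of (\ref{eq:2.6}) and (\ref{eq:2.8}). So for small $r$ Proposition 1 provides $\sigma$ and $\Phi$. Put
$$w^\sharp(rZ)=N\sigma(Z)^{1/2}e^{\ii r^2\Phi(Z)/2},\quad|Z|<2.$$
This function is smooth, has no zeros, and coincides with $w$ for $r\le|z|<2r$. Its current is divergence free, by (\ref{eq:2.8}). According to (\ref{eq:2.6}), the smooth function $V_0=-Pw^\sharp/w^\sharp$ is real. It vanishes for $r\le|z|<2r$, and we extend it by zero to $\R^2$. Set
$$V(x,y)=V_0(x,y)+V_0(x,-d-y).$$
Define $\psi=e^{-\ii xy/2}w^\sharp$ for $|z|<2r$, $\psi=-\omega J(e^{-\ii xy/2}w^\sharp)$ for $|z+d\ee|<2r$, and $\psi=u$ outside the two discs of radius $r$. By Lemma 1 these definitions agree on the overlaps, and $0\ne\psi\in{\mathcal S}(\R^2)$. Since $J$ commutes with $H_0$ and with $V$, we have $(H_0+V)\psi=\lambda\psi$ on $\R^2$. \hfill$\Box$

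\section{Absence of embedded eigenvalues}

Let $\hat f(x,k)$ be the unitary Fourier transform of $f$ with respect to $y$. Let $h_n$, $n\in\N=\{0,1,\dots\}$, be the normalized Hermite functions, and set
$$h_{n,k}(x)=h_n\Bigl(x+k+\frac\ep2\Bigr),\quad f_n(k)=\int_\R\hat f(x,k)h_{n,k}(x)dx.$$
The map $f\mapsto(f_n)$ is unitary from $L^2(\R^2)$ onto $\bigoplus_nL^2(\R)$. By (\ref{eq:2.1}), it transforms the equation $(H_0-\lambda)u=f$ into
\begin{equation}\label{eq:3.1}
\ep(k_n-k)u_n(k)=f_n(k),\quad k_n=\frac{1}{\ep}\Bigl(2n+1-\lambda-\frac{\ep^2}{4}\Bigr).
\end{equation}
In particular, $H_0$ has no eigenvalues. If $\la y\ra^sf\in L^2$ with $s>1/2$, the functions $f_n$ are continuous, and the existence of a solution $u\in D(H_0)$ forces
\begin{equation}\label{eq:3.2}
f_n(k_n)=0,\quad n\in\N.
\end{equation}
Conversely, we have the following

\begin{lem}
Assume that $\la x\ra^{1/2}\la y\ra f\in L^2$ and that $(\ref{eq:3.2})$ holds. Then $(H_0-\lambda)u=f$ has a unique solution $u\in D(H_0)$, and
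$$\|u\|\le C\|\la x\ra^{1/2}\la y\ra f\|$$
with $C$ uniform for $\lambda$ in a bounded set.
\end{lem}

\begin{proof}
Let $k\in I_n=[k_n-1,k_n+1]$ and $\xi=x+k+\ep/2$. Then $\la x\ra+|\xi|\ge c(n+1)$, hence
$$\la x\ra^{-1}\le C\bigl((n+1)^{-1}+(n+1)^{-2}\xi^2\bigr).$$
Since $\|h_n'\|^2=n+1/2$ and $\|\xi h_n'\|\le C(n+1)$, we get $\|\la x\ra^{-1/2}\partial_kh_{n,k}\|\le C$. Consequently,
$$|f_n'(k)|\le\|\partial_k\hat f(\cdot,k)\|+C\|\la x\ra^{1/2}\hat f(\cdot,k)\|\quad\text{a.e. on }I_n.$$
The intervals $I_n$ have bounded overlap. Using (\ref{eq:3.2}) and Hardy's inequality on $I_n$, we obtain
$$\sum_n\int_\R\frac{|f_n(k)|^2}{|k-k_n|^2}dk\le\|f\|^2+4\sum_n\int_{I_n}|f_n'|^2dk\le C\|\la x\ra^{1/2}\la y\ra f\|^2.$$
It remains to apply (\ref{eq:3.1}).
\end{proof}

We will use the Hermite functions of arbitrary index (see \cite{L}, Chapter 10). There is an entire function $\psi_\nu(\xi)$ of $(\nu,\xi)$ such that
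$$-\psi_\nu''+\xi^2\psi_\nu=(2\nu+1)\psi_\nu,\qquad\psi_\nu(\xi)\sim(2\xi)^\nu e^{-\xi^2/2},\quad\xi\to+\infty.$$
For $n\in\N$, $\psi_n$ is a nonzero multiple of $h_n$. Moreover,
\begin{align}
\psi_n(\xi)&=\frac{n!}{2\pi\ii}\,e^{-\xi^2/2}\oint e^{2\xi\tau-\tau^2}\tau^{-n-1}d\tau,\quad n\in\N,\label{eq:3.3}\\
\psi_\nu(\xi)&=\frac{e^{-\xi^2/2}}{\Gamma(-\nu)}\int_0^\infty e^{-2\xi\tau-\tau^2}\tau^{-\nu-1}d\tau,\quad\nu<0.\label{eq:3.4}
\end{align}

\begin{prop}
Let $K$ be as in Theorem $2$, let $\lambda\in\R$ and $u\in D(H_0)$. If $f=(H_0-\lambda)u$ is supported in $K$, then so is $u$.
\end{prop}

\begin{proof}
Take smoothly bounded compact neighborhoods decreasing to $K$ and fill in their holes. Since $\R^2\setminus K$ is connected, the resulting sets still decrease to $K$, and they eventually satisfy (\ref{eq:1.2}). So we may assume that $K$ is a finite union of disjoint closed smooth Jordan domains $K_i$. By (\ref{eq:1.2}), all the sets $K_i+j\ell\ee$, $j\in\Z$, are pairwise disjoint.

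\smallskip
{\it Step 1. A generating function.} Set
$$X=x+k_0+\frac\ep2,\quad\zeta(z)=\frac2\ep(X+\ii y),\quad a(z,t)=\exp\Bigl(-\ii k_0y-\frac{X^2}{2}+\frac{\ep Xt}{2}-\frac{\ep^2t^2}{16}\Bigr).$$
Notice that $\zeta(z+\ell\ee)=\zeta(z)+2\pi\ii$ and $k_n=k_0+2n/\ep$. Putting $\xi=X+2n/\ep$ and $\tau=\ep t/4$ in (\ref{eq:3.3}), we see that $e^{-\ii k_ny}h_{n,k_n}(x)$ is a nonzero constant multiple of
$$E_n(z)=\frac{e^{-n\zeta}}{2\pi\ii}\oint_{|t|=1/2}a(z,t)e^{nt}t^{-n-1}dt.$$
Thus (\ref{eq:3.2}) says that $\int fE_n\,dz=0$ for all $n$. If $p\in\C$ has sufficiently negative real part, then uniformly on $K$
$$\sum_{n\ge0}e^{n(p-1)}E_n(z)=\frac1{2\pi\ii}\oint_{|t|=1/2}\frac{a(z,t)\,dt}{t-e^{p-\zeta-1}e^t}.$$
By Rouch\'e's theorem the integrand has one pole in $|t|<1/2$, namely the small root of
\begin{equation}\label{eq:3.5}
te^{1-t}=e^{p-\zeta(z)}.
\end{equation}
Taking the residue at this root $t$, we obtain
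\begin{equation}\label{eq:3.6}
\int_Kf(z)\frac{a(z,t)}{1-t}\,dz=0.
\end{equation}

\smallskip
{\it Step 2. Analytic continuation.} The set $\zeta(K)+2\pi\ii\Z$ lies in a vertical strip, and it is a locally finite union of disjoint closed Jordan domains. Follow the real axis and go around the finitely many domains which it meets. This gives a piecewise smooth path $p(s)$, $s\in\R$, which avoids $\zeta(K)+2\pi\ii\Z$ and satisfies $p(s)=s$ for $|s|$ large. Then $e^{p(s)-\zeta(z)}\notin\{0,1\}$ for $z\in K$.

The entire function $te^{1-t}$ has $1$ as its only critical value and $0$ as its only finite asymptotic value, and it is a covering over $\C\setminus\{0,1\}$. (Its inverse branches are $v\mapsto-W(-v/e)$, where $W$ is Lambert's function; see \cite{CG}.) Therefore the small root of (\ref{eq:3.5}) extends to a continuous solution $t(s,z)\notin\{0,1\}$ of (\ref{eq:3.5}) on $\R\times K$, with $p=p(s)$. For each $s$ this root extends holomorphically in $p$ to a disc centered at $p(s)$ whose radius is independent of $z\in K$. By analytic continuation, (\ref{eq:3.6}) holds with $t=t(s,z)$ for every $s\in\R$.

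We need the behavior of $t$ at both ends of the path. The function
$$L(s,z)=p(s)-\zeta(z)-1+t(s,z)$$
is a continuous logarithm of $t$. As $s\to-\infty$, we have $t\to0$ and $\Im L$ is bounded. For $s$ large and positive, $|te^{1-t}|>1$, so $t\notin[0,+\infty[$. Since $K_i$ is connected, there is an integer $j_i$ such that
$$2\pi j_i<\Im L(s,z)<2\pi(j_i+1),\quad z\in K_i,\ s\gg1.$$
Hence $\Im t=\Im L+\Im\zeta$ is bounded. From $\log|t|-\Re t=s-\Re\zeta-1$ we conclude that, uniformly on $K_i$,
\begin{equation}\label{eq:3.7}
\frac{t(s,z)}{s}\to-1,\quad\Im L(s,z)\to(2j_i+1)\pi,\quad s\to+\infty.
\end{equation}
In particular, $|a(z,t(s,z))|\le Ce^{-cs^2}$ as $s\to+\infty$.

\smallskip
{\it Step 3. Non-integer indices.} Let $\nu<0$. Multiply (\ref{eq:3.6}) by $e^{-\nu p}$ and integrate along the path. The estimates above justify the use of Fubini's theorem. Since $dp=(1-t)dL$, for $z\in K_i$ we have
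$$\int e^{-\nu p}\frac{a(z,t)}{1-t}dp=e^{-\nu(\zeta+1)}\int a(z,e^L)\exp(\nu e^L-\nu L)\,dL.$$
The last integrand is entire in $L$, and we move the path to the line $\Im L=(2j_i+1)\pi$. The connecting vertical segments contribute nothing in the limit: on the left because $\nu<0$, and on the right because of (\ref{eq:3.7}) and the Gaussian factor in $a$. The result is
$$e^{-\nu(\zeta+1)}e^{-(2j_i+1)\pi\ii\nu}\int_0^\infty a(z,-\tau)e^{-\nu\tau}\tau^{-\nu-1}d\tau
=c(\nu)e^{-2\pi\ii\nu j_i}e^{-\ii ky}\psi_\nu\Bigl(x+k+\frac\ep2\Bigr).$$
Here $k=k_0+2\nu/\ep$, the constant $c(\nu)\ne0$ is independent of $z$ and $i$, and we have used (\ref{eq:3.4}).

Since $2\pi\nu=(k-k_0)\ell$, the factors $e^{-2\pi\ii\nu j_i}$ can be absorbed by translations. Define
$$\tilde f(z)=\sum_ie^{\ii k_0\ell j_i}({\bf 1}_{K_i}f)(z-j_i\ell\ee),\quad\tilde K=\bigcup_i(K_i+j_i\ell\ee).$$
We have proved that
\begin{equation}\label{eq:3.8}
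\iint\tilde f(x,y)e^{-\ii ky}\psi_\nu\Bigl(x+k+\frac\ep2\Bigr)dxdy=0,\quad\nu=\frac\ep2(k-k_0),
\end{equation}
for $k<k_0$. The left hand side is entire in $k$, so (\ref{eq:3.8}) holds for all $k\in\R$.

\smallskip
{\it Step 4. The support of $u$.} Taking $k=k_n$ in (\ref{eq:3.8}) and applying Lemma 4, we find $\tilde u\in D(H_0)$ with $(H_0-\lambda)\tilde u=\tilde f$. Let $\tilde K\subset\{|x|<R\}$. For almost every $k$ we have $\nu\notin\N$, and $v=\hat{\tilde u}(\cdot,k)\in L^2(\R)$ solves
$$-v''+(\xi^2-2\nu-1)v=\hat{\tilde f}(\cdot,k),\quad\xi=x+k+\frac\ep2.$$
The solutions of the homogeneous equation which are square integrable at $+\infty$ are the multiples of $\psi_\nu(\xi)$. So the Wronskian $v'\psi_\nu-v\psi_\nu'$ vanishes for $x>R$. Its derivative is $-\hat{\tilde f}\psi_\nu$, and by (\ref{eq:3.8}) the Wronskian vanishes for $x<-R$ as well. Thus $v$ is a multiple of $\psi_\nu$ for $x<-R$. But $\psi_\nu$ is not square integrable at $-\infty$, since $2\nu+1$ is not an eigenvalue of the harmonic oscillator. We conclude that $\tilde u=0$ for $x<-R$.

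The set $\tilde K$ is a finite union of disjoint closed Jordan domains, so its complement is connected. There $\tilde u$ solves a homogeneous elliptic equation with analytic coefficients. Hence it is analytic, and it vanishes outside $\tilde K$. Let $\tilde u^{(i)}$ be the part of $\tilde u$ supported in $K_i+j_i\ell\ee$. Since $H_0$ is local and commutes with translations in $y$, the function
$$\sum_ie^{-\ii k_0\ell j_i}\tilde u^{(i)}(z+j_i\ell\ee)$$
belongs to $D(H_0)$, is supported in $K$, and solves the same equation as $u$. It equals $u$, because $H_0$ has no eigenvalues.
\end{proof}

\noindent{\bf Proof of Theorem 2.} If $Hu=\lambda u$, then $(H_0-\lambda)u=-Vu$ is supported in $K$. By Proposition 2, $u$ vanishes outside $K$. Moreover, $u\in\mc^2_{\rm loc}$ and $|\Delta u|\le C(|u|+|\nabla u|)$ on every bounded set. The unique continuation theorem (\cite{Ho}, Section 17.2) says that such a function is identically zero if it vanishes on a nonempty open set. \hfill$\Box$

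\medskip
\noindent{\bf Proof of Corollary 1.} If $\Omega$ contains two points $z_0$ and $z_0+m\ell\ee$, apply Theorem 1. Otherwise, let $V\in C_0^\infty(\Omega;\R)$, and let $K$ be the union of $\supp V$ and the bounded components of its complement. The complement of $\Omega$ in the sphere is connected, contains $\infty$ and does not meet $\supp V$. Hence $K\subset\Omega$, and Theorem 2 applies. \hfill$\Box$

\begin{rem}
The compactness of $K$ is used in Steps $1$--$4$. The potentials in \cite{DKP} may have support unbounded in $x$, and Theorem $2$ makes no assertion about that case.
\end{rem}

\section{Finiteness of the point spectrum}

We keep the notation of Section 3. Large eigenvalues are excluded by the following estimate on the real axis.

\begin{lem}
Let $\varrho=\la x\ra^{-\gamma}\la y\ra^{-s}$ with $\gamma>1/4$ and $1/2<s<1$. For every $\eta>0$ there exists $\Lambda>0$ such that
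$$\|\varrho u\|\le\eta\|\varrho^{-1}(H_0-\lambda)u\|$$
for all real $|\lambda|\ge\Lambda$ and all $u\in D(H_0)$ for which the right hand side is finite.
\end{lem}

\begin{proof}
Let $f=(H_0-\lambda)u$. By duality, we have to estimate $(u,g)$ when $\|\varrho^{-1}f\|\le1$ and $\|\varrho^{-1}g\|\le1$. Fix $0<\vartheta<\min(1/12,\,s-1/2)$ and $R\ge1$, and now let $I_n=[k_n-R,k_n+R]$. By (\ref{eq:3.1}),
$$|(u,g)|\le\frac1{\ep R}+\frac1\ep\sum_n\int_{I_n}\frac{|f_n(k)||g_n(k)|}{|k-k_n|}dk.$$

The functions $k\mapsto\la x\ra^\gamma\hat f(\cdot,k)$ and $k\mapsto\la x\ra^\gamma\hat g(\cdot,k)$ have norm at most $1$ in the Sobolev space of order $s$ with values in $L^2(\R_x)$. Let $a_n$ and $b_n$ be their norms in the H\"older space $C^\vartheta(I_n;L^2(\R_x))$. The Sobolev embedding on $I_n$ and the bounded overlap of these intervals give $\sum_n(a_n^2+b_n^2)\le C_R$, with $C_R$ independent of $\lambda$. Next,
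$$\|h_{n,k}-h_{n,k_n}\|\le\min\bigl(2,(n+1)^{1/2}|k-k_n|\bigr)\le2(n+1)^{\vartheta/2}|k-k_n|^\vartheta.$$
Since $f_n(k_n)=0$, for $k\in I_n$ we get
$$|f_n(k)|\le Ca_n(n+1)^{\vartheta/2}|k-k_n|^\vartheta,\quad|g_n(k)|\le b_nM_n(\lambda),$$
where $M_n(\lambda)=\sup_{k\in I_n}\|\la x\ra^{-\gamma}h_{n,k}\|$. Therefore
\begin{equation}\label{eq:4.1}
|(u,g)|\le\frac1{\ep R}+C_R\sup_n\,(n+1)^{\vartheta/2}M_n(\lambda).
\end{equation}

Recall that $\|h_n\|_{L^\infty}\le C(n+1)^{-1/12}$ (see \cite{Sz}, Section 8.91). Hence, uniformly in $\lambda$,
$$M_n(\lambda)\le\|\la x\ra^{-\gamma}\|_{L^4}\|h_n\|_{L^4}\le C(n+1)^{-1/24}.$$
For fixed $n$ we have $|k_n|\to\infty$ as $|\lambda|\to\infty$, so $M_n(\lambda)\to0$. As $\vartheta/2<1/24$, the supremum in (\ref{eq:4.1}) tends to $0$ when $|\lambda|\to\infty$. We choose first $R$ and then $\Lambda$.
\end{proof}

\noindent{\bf Proof of Theorem 3.} We may assume that $\delta<1$. Take $\gamma=1/4+\delta/2$ and $s=1/2+\delta/2$, so that $|V|\le C\varrho^2$. If $Hu=\lambda u$, then $\|\varrho^{-1}(H_0-\lambda)u\|\le C\|\varrho u\|$. By Lemma 5 with $\eta=1/(2C)$, all eigenvalues lie in a bounded interval.

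Suppose that there is an infinite orthonormal sequence of eigenfunctions $u^{(j)}$. It tends weakly to zero and, by elliptic regularity, it is bounded in $\mc^2_{\rm loc}$. Hence $u^{(j)}\to0$ in $L^2_{\rm loc}$. The functions $-Vu^{(j)}$ satisfy (\ref{eq:3.2}) at the corresponding eigenvalues, so Lemma 4 yields
$$1=\|u^{(j)}\|\le C\|\la x\ra^{1/2}\la y\ra Vu^{(j)}\|.$$
By (\ref{eq:1.3}), the function $\la x\ra^{1/2}\la y\ra V$ is bounded and tends to zero at infinity. So the right hand side tends to zero, which is a contradiction. \hfill$\Box$

\end{document}
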